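# Gaussian tails for UMD-valued martingales, and decoupling with constants independent of $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve two problems on the growth of constants in vector-valued martingale inequalities. First, the Burkholder–Davis–Gundy inequality with the $\gamma$-radonifying norm holds in every UMD space with a constant of the optimal order $\sqrt p$. This answers a question of Veraar and Weis; the best previous order was $p$. We deduce it from a tail bound of Talagrand type for martingales with jumps. Second, in every quasi-Banach space that satisfies the decoupling inequality for tangent sequences, the constant can be chosen independently of $p\ge1$. This extends Hitczenko's scalar theorem and answers a question of Cox and Veraar.

## 1. Problems and results

Spaces are real, nonzero and separable. Filtrations in continuous time satisfy the usual conditions. We write $\|\cdot\|_p$ for the $L^p(\Omega)$-norm and $Z^*=\sup_t\|Z_t\|$. The UMD constant of $X$ at exponent $2$ is denoted by $\beta=\beta(X)$. It satisfies $\beta(X^*)=\beta(X)$ and does not increase on passing to quotients [HNVW, §4.2].

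### 1.1. The Burkholder–Davis–Gundy constant

Let $W$ be a cylindrical Brownian motion on a Hilbert space $H$, and write $\|\Phi\|_\gamma$ for the norm of $\Phi$ in $\gamma(L^2(\mathbb R_+;H),X)$. Stochastic integration in a UMD space $X$ rests on the inequality of van Neerven, Veraar and Weis [NVW]:
$$\Big\|\sup_t\Big\|\int_0^t\Phi\,dW\Big\|\Big\|_p\le C_{p,X}\,\big\|\,\|\Phi\|_\gamma\big\|_p .\tag{1}$$

**Problem 1** (Veraar and Weis [VW, end of §4]). Is $C_{p,X}=O(\sqrt p)$? Do the associated stochastic convolutions satisfy Gaussian tail estimates?

To our knowledge, the best previous results are these.

* For $X=\mathbb R$ the order is $\sqrt p$ (Davis [D]).
* Seidler [S], using Pinelis [P], obtained $\sqrt p$ in 2-smooth spaces, but with the larger norm of $L^2(\mathbb R_+;\gamma(H,X))$ on the right. This class of spaces excludes $L^q$ for $q<2$.
* For (1) itself, Cox and Veraar [CV] proved $C_{p,X}=O(p)$. The survey [NV, §4] records $O(p)$ as the best known order for the convolution estimate of [VW].
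* Yaroslavtsev [Y] extended (1) to martingales with jumps, without improving the growth in $p$.

Let $M$ be a càdlàg, locally square integrable $X$-valued martingale with $M_0=0$. Its largest jump and its weak variance are
$$\Delta^*(M)=\sup_t\|\Delta M_t\|,\qquad \sigma(M)^2=\operatorname*{ess\,sup}_{\ell\in X^*,\ \|\ell\|\le1}\langle \ell M\rangle_\infty ,$$
where $\langle\cdot\rangle$ is the predictable quadratic variation.

If $\dim X<\infty$ and $V$ is a covariance matrix, put $\gamma(V)=(\mathbb E\|G_V\|^2)^{1/2}$, where $G_V$ is centred Gaussian with covariance $V$. This function is continuous and increasing in $V$. Set $\gamma(M)=\sup_t\gamma([M]_t)$, where $[M]$ is the quadratic covariation matrix.

For a general UMD space, choose $(\ell_j)$ dense in the unit ball of $X^*$ and let $\pi_n$ be the quotient map onto $X/\bigcap_{j\le n}\ker\ell_j$. Set $\gamma(M)=\sup_n\gamma(\pi_nM)$. This is the Gaussian characteristic of [Y, §3]. For $M=\int\Phi\,dW$ we have $\gamma(M)=\|\Phi\|_\gamma$, while $\sigma(M)$ is the operator norm of $\Phi:L^2(\mathbb R_+;H)\to X$.

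**Theorem A.** *Let $X$ be a UMD space and $M$ as above.*

*(a) For all $a,b,x>0$ and $c\ge0$,*
$$\mathbb P\Big(M^*>3\beta a+b\sqrt{2x}+\frac{cx}{3},\ \ \gamma(M)\le a,\ \ \sigma(M)\le b,\ \ \Delta^*(M)\le c\Big)\le e^{-x}.$$

*(b) For all $1\le p<\infty$,*
$$\|M^*\|_p\le 48\beta\,\|\gamma(M)\|_p+32\sqrt p\,\|\sigma(M)\|_p+16\,p\,\|\Delta^*(M)\|_p .$$

The deviation terms in (a) are those of Freedman's scalar inequality [Fr] and do not depend on $X$. Weak-variance bounds of this kind are classical for independent sums [T, Bo]. For Hilbert-valued martingales, see Janz [J].

**Corollary B.** *Let $X$ be a UMD space.*

*(a) Every continuous $X$-valued local martingale with $M_0=0$ satisfies*
$$\|M^*\|_p\le(48\beta+32\sqrt p)\,\|\gamma(M)\|_p,\qquad 1\le p<\infty.$$
*In particular, (1) holds with $C_{p,X}=48\beta+32\sqrt p$.*

*(b) Suppose that $X$ has Pisier's property $(\alpha)$ and that $-\mathcal A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. There is $C=C(X,\mathcal A)$ such that, for every stochastically integrable $\Phi$, the process $u(t)=\int_0^te^{(t-s)\mathcal A}\Phi(s)\,dW(s)$ satisfies*
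$$\|u^*\|_p\le C\sqrt p\,\big\|\,\|\Phi\|_\gamma\big\|_p,\qquad \mathbb P(u^*>t,\ \|\Phi\|_\gamma\le a)\le3e^{-t^2/(Ca)^2}$$
*for all $p\ge1$ and $a,t>0$.*

The hypotheses in (b) are those of [VW, Theorem 4.2]. So both questions in Problem 1 have a positive answer.

### 1.2. The decoupling constant

Let $X$ be an $r$-normed quasi-Banach space, that is, $\|x+y\|^r\le\|x\|^r+\|y\|^r$ with $0<r\le1$. Every quasi-Banach space has an equivalent $r$-norm for some $r$.

Let $d_1,\dots,d_n$ be $X$-valued and adapted to $(\mathcal F_k)_{k=0}^n$. Let $\mu_k(\omega,\cdot)$ be the conditional law of $d_k$ given $\mathcal F_{k-1}$. The *decoupled tangent sequence* $(e_k)$ consists of the coordinates $x_k$ on $\Omega\times X^n$ under the measure
$$\mathbb P(d\omega)\,\mu_1(\omega,dx_1)\cdots\mu_n(\omega,dx_n).$$
Put $f_m=\sum_{k\le m}d_k$ and $g_m=\sum_{k\le m}e_k$. Let $D_p(X)\in[1,\infty]$ be the least constant such that
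$$\|f_n\|_p\le D_p(X)\,\|g_n\|_p$$
for all adapted $L^p$-sequences on all filtered probability spaces.

**Problem 2** (Cox and Veraar [CV, §1]). If $X$ satisfies this inequality, can the constant be taken independently of $p$?

Hitczenko [H] proved that $\sup_{p\ge1}D_p(\mathbb R)<\infty$, and Cox and Veraar extended this to Hilbert spaces. They also proved that $D_p(X)$ is finite for all $p\in(0,\infty)$ if it is finite for one. This is the case for UMD spaces and for $L^q$, $0<q<\infty$. For general UMD spaces, comparison with the UMD constant gives $D_p(X)=O(p)$. The recent tail comparisons for tangent processes in [BY] also have constants that depend on $p$.

**Theorem C.** *Let $X$ be an $r$-normed quasi-Banach space, $0<q\le p<\infty$, and $s=\min(r,q)$. Then*
$$D_p(X)\le 2^{14/s}\,D_q(X).$$
*Consequently, if $D_q(X)<\infty$ for some $q$, then $\sup_{p\ge p_0}D_p(X)<\infty$ for every $p_0>0$.*

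This solves Problem 2. The restriction $p\ge p_0$ is necessary even for $X=\mathbb R$; see Section 6.

### 1.3. Method and credit

Our starting point is an idea of Cambronero, Campos, Fonseca-Mora and Mena [CCFM], who extend [VY] to noise with jumps. They control all scalar projections of a martingale at once by one predictable object: the supremum, in the lattice of measures, of $d\langle\ell M\rangle$ over a countable dense set of unit functionals.

We use this construction after a change of measure. Conditioning on the event in Theorem A(a) turns $M$ into a martingale plus a drift $B$. The martingale part needs only an $L^2$ estimate. The difficulty with $B$ is that the functional norming $B_t$ depends on the future, so it cannot serve as an integrand. We therefore take the supremum of the measures
$$\lambda\,d(\ell B)-\kappa\,d\langle\ell M\rangle,\qquad\|\ell\|\le1 .$$
This supremum dominates every functional pathwise. It is also approximated by predictable choices of $\ell$, so a scalar exponential inequality bounds its expected mass.

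Theorem C follows the same plan with a different predictable control. We apply the $L^q$ inequality under a measure carried by the bad event. A single predictable process, which comes from the theory of Hellinger processes [JS, Ch. IV], bounds the effect of the change on all test functions.

Proving concentration by conditioning goes back to Marton [M], and bounding a drift by entropy to Föllmer [Fö]. We also use Burkholder's good-$\lambda$ method [Bu] and the standard symmetrisation of tangent sequences, as in [CV].

## 2. The drift under a conditioned measure

We use standard semimartingale theory from [JS]. If $\mathbb Q\ll\mathbb P$, a finite-dimensional $\mathbb P$-semimartingale is a $\mathbb Q$-semimartingale. Its quadratic covariation and its integrals of bounded predictable processes are unchanged. Predictable processes and stopping times for the $\mathbb Q$-completed filtration have versions for the original filtration. We always choose such versions, so that they can also be used under $\mathbb P$.

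Let $\varphi(u)=(e^u-1-u)/u^2$, with $\varphi(0)=1/2$. This function is increasing on $\mathbb R$, and
$$\varphi(u)\le\frac1{2(1-u/3)}\qquad(0\le u<3).\tag{2}$$

The next lemma is known; compare [Fr, DZ]. We include a proof because the jumps are bounded only on an event.

**Lemma 1.** *Let $L$ be a real locally square integrable martingale with $L_0=0$. For $u\ge0$ and every bounded stopping time $\tau$,*
$$\mathbb E\big[\mathbf 1_{\{\Delta^*(L)\le u\}}\exp\big(L_\tau-\varphi(u)\langle L\rangle_\tau\big)\big]\le1 .$$

*Proof.* Put $v=\varphi(u)\ge1/2$ and $V_t=\sum_{s\le t}(\Delta L_s)^2$. Let $\tilde V$ be the compensator of $V$, so that $\langle L\rangle=\langle L^c\rangle+\tilde V$. The stochastic exponential of $L+vV$ is
$$\mathcal E_t=e^{L_t-\frac12\langle L^c\rangle_t}\prod_{s\le t}\big(1+\Delta L_s+v(\Delta L_s)^2\big)e^{-\Delta L_s}>0 .$$
The process $C=e^{-v\tilde V}$ is predictable and decreasing. Integration by parts gives
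$$d(\mathcal EC)=\mathcal E_-C\,d(L+vV-v\tilde V)+\mathcal E_-\,(vC\,d\tilde V+dC).$$
The continuous part of $vC\,d\tilde V+dC$ vanishes. Its atoms equal $C(1+z-e^z)\le0$, where $z=v\Delta\tilde V$. So $\mathcal EC$ is a nonnegative local supermartingale, and $\mathbb E\,\mathcal E_\tau C_\tau\le1$.

For $y\le u$ we have $e^y\le1+y+vy^2$. Hence on $\{\Delta^*(L)\le u\}$ every factor in the product is at least $1$, and $\mathcal EC\ge e^{L-v\langle L\rangle}$. ∎

**Proposition 2.** *Let $X$ be any finite-dimensional normed space, $b,x>0$ and $c\ge0$. Let*
$$A\subset\{\sigma(M)\le b,\ \Delta^*(M)\le c\},\qquad\mathbb P(A)\ge e^{-x},$$
*and put $\mathbb Q=\mathbb P(\cdot\mid A)$. Under $\mathbb Q$ we have $M=N+B$, where $N$ is a local martingale with bounded jumps, $B$ is predictable of finite variation, $N_0=B_0=0$, and*
$$\mathbb E_{\mathbb Q}B^*\le b\sqrt{2x}+cx/3 .$$

*Proof.* Under $\mathbb Q$ the semimartingale $M$ has bounded jumps. This gives the decomposition [JS, I.4.24]. All predictable brackets below are computed under $\mathbb P$. Fix $\lambda>0$ and put $\kappa=\lambda^2\varphi(\lambda c)$.

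*Step 1: the supremum of measures.* Let $(\ell_j)_{j\ge0}$ be dense in the unit ball of $X^*$, with $\ell_0=0$. Set
$$F^j=\lambda\,\ell_jB-\kappa\,\langle\ell_jM\rangle .$$
Choose coordinates on $X$ and let $R=\sum_i(\operatorname{Var}(B^i)+\langle M^i\rangle)$, where $\operatorname{Var}$ denotes the total variation process. Under $\mathbb Q$, the process $R$ is predictable and increasing, and $dF^j\ll dR$. Thus $dF^j=\psi_j\,dR$ with real predictable densities $\psi_j$ [JS, I.3.13]. We take $\psi_0=0$.

The supremum of the measures $dF^j$ is the nonnegative measure $(\sup_j\psi_j)\,dR$. Let $h\in[0,\infty]$ be its total mass. Then, $\mathbb Q$-almost surely,
$$F_t^j\le h\qquad\text{for all }j\text{ and }t.\tag{3}$$

*Step 2: $\mathbb E_{\mathbb Q}h\le x$.* Fix $m$. For $j\le m$, let $E_j$ be the predictable set on which $j$ is the least index attaining $\max_{i\le m}\psi_i$. Define
$$\xi=\sum_{j\le m}\mathbf 1_{E_j}\ell_j,\qquad L=\int\xi\,dM .$$
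Under $\mathbb P$, the process $L$ is a locally square integrable martingale with
$$\langle L\rangle=\sum_{j\le m}\int\mathbf 1_{E_j}\,d\langle\ell_jM\rangle,\qquad|\Delta L|\le\|\Delta M\|.$$
Under $\mathbb Q$,
$$\lambda L_t-\kappa\langle L\rangle_t=\lambda\int_0^t\xi\,dN+\int_0^t\max_{j\le m}\psi_j\,dR .$$
Let $\tau$ be a bounded stopping time such that $\int\xi\,dN$, stopped at $\tau$, is a $\mathbb Q$-martingale. Jensen's inequality and Lemma 1, applied to $\lambda L$ with $u=\lambda c$, give
$$\mathbb E_{\mathbb Q}\int_0^\tau\max_{j\le m}\psi_j\,dR\le\log\mathbb E_{\mathbb Q}\,e^{\lambda L_\tau-\kappa\langle L\rangle_\tau}\le\log\frac1{\mathbb P(A)}\le x .$$
Let $\tau$ run through a localising sequence, and then let $m\to\infty$. Monotone convergence gives $\mathbb E_{\mathbb Q}h\le x$.

*Step 3: conclusion.* By (3), $\mathbb Q$-almost surely $\lambda\,\ell_j(B_t)\le h+\kappa b^2$ for all $j$ and $t$. Taking the supremum over $j$ and $t$, we get
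$$\mathbb E_{\mathbb Q}B^*\le x/\lambda+\lambda\varphi(\lambda c)\,b^2 .$$
Choose $1/\lambda=c/3+b/\sqrt{2x}$. By (2), $\lambda\varphi(\lambda c)\le\sqrt{2x}/(2b)$, and the claim follows. ∎

## 3. Proof of Theorem A

The next lemma is the only place where the geometry of $X$ is used.

**Lemma 3.** *Let $X$ be finite-dimensional. Let $S=N+B$, where $N$ is a local martingale with bounded jumps, $B$ is predictable of finite variation, and $N_0=B_0=0$. If $\sup_t\gamma([S]_t)\le a$ almost surely, then*
$$\|N^*\|_2\le\sqrt{2\pi}\,\beta a .$$

*Proof.* Both $N$ and $\operatorname{Var}(B)$ are locally bounded, and stopping preserves the hypothesis. So we may assume that they are bounded.

Fix $T$ and a bounded càdlàg $X^*$-valued martingale $Y$. Let $\delta_k$ denote increments along a deterministic partition of $[0,T]$, and put $V=\sum_k\delta_kS\otimes\delta_kS$. With independent random signs $\varepsilon_k$,
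$$\begin{aligned}
\mathbb E\,Y_T(N_T)+\mathbb E\sum_k\delta_kY(\delta_kB)&=\mathbb E\sum_k\delta_kY(\delta_kS)\\
&\le\Big\|\sum_k\varepsilon_k\delta_kY\Big\|_2\Big\|\sum_k\varepsilon_k\delta_kS\Big\|_2\\
&\le\beta\|Y_T\|_2\,\sqrt{\pi/2}\,\|\gamma(V)\|_2 .
\end{aligned}\tag{4}$$
The last step uses the UMD inequality in $X^*$, with $Y_0$ counted as a martingale difference, and the domination of Rademacher sums by Gaussian sums.

Let the mesh tend to zero. The sum $\sum_k\delta_kY(\delta_kB)$ converges boundedly to $\sum_{t\le T}\Delta Y_t(\Delta B_t)$. This limit has mean zero. Indeed, the jumps of $B$ are exhausted by predictable times $\tau$, at which $\Delta B_\tau$ is $\mathcal F_{\tau-}$-measurable and $\mathbb E[\Delta Y_\tau\mid\mathcal F_{\tau-}]=0$.

Also $V\to[S]_T$ in probability. For a fixed Euclidean norm $|\cdot|$ on $X$,
$$\gamma(V)^2\le C_X\Big(\sum_k|\delta_kN|^2+\operatorname{Var}(B)_T^2\Big).$$
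The right side is bounded in $L^2$, uniformly in the partition, by Burkholder's square function inequality. By uniform integrability, $\|\gamma(V)\|_2\to\|\gamma([S]_T)\|_2\le a$.

So (4) yields $\mathbb E\,Y_T(N_T)\le\sqrt{\pi/2}\,\beta a\|Y_T\|_2$. By duality, $\|N_T\|_2\le\sqrt{\pi/2}\,\beta a$. Apply Doob's inequality and let $T\to\infty$. ∎

**Proof of Theorem A(a).** Put $z=3\beta a+b\sqrt{2x}+cx/3$, and let $A$ be the event in the statement.

Assume first that $\dim X<\infty$, and suppose that $\mathbb P(A)>e^{-x}$. Under $\mathbb Q=\mathbb P(\cdot\mid A)$, write $M=N+B$ as in Proposition 2. The matrix $[M]$ is the same under both measures, and $\gamma(M)\le a$ holds $\mathbb Q$-almost surely. Lemma 3 under $\mathbb Q$ and Proposition 2 give
$$z<\mathbb E_{\mathbb Q}M^*\le\sqrt{2\pi}\,\beta a+b\sqrt{2x}+cx/3\le z,$$
a contradiction.

In general, apply this case to $\pi_nM$. Passing to the quotient does not increase $\beta$, $\gamma$, $\sigma$ or $\Delta^*$. Since $(\pi_nM)^*\uparrow M^*$, the result follows. ∎

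We use the good-$\lambda$ lemma in the following form.

**Lemma 4.** *Let $F,Y\ge0$ be random variables, $K\ge1$, $0<\varepsilon<1/K$ and $0<s\le p$. Suppose that*
$$\mathbb P(F>K\lambda,\ Y\le\lambda)\le\varepsilon^p\,\mathbb P(F>\lambda)\qquad\text{for all }\lambda>0.$$
*Then $(K^{-s}-\varepsilon^s)\|F\|_p^s\le\|Y\|_p^s$.*

*Proof.* The hypothesis also holds for $F\wedge m$, so we may assume that $F$ is bounded. Integration against $p\lambda^{p-1}d\lambda$ gives $K^{-p}\mathbb EF^p\le\varepsilon^p\mathbb EF^p+\mathbb EY^p$. Raise this to the power $s/p\le1$. ∎

**Proof of Theorem A(b).** Put
$$Y=\max\{3\beta\gamma(M),\ 2\sqrt p\,\sigma(M),\ p\,\Delta^*(M)\}.$$
Fix $\lambda>0$ with $\mathbb P(M^*>\lambda)>0$, and let $\tau=\inf\{t:\|M_t\|>\lambda\}$. Under $\mathbb P(\cdot\mid\tau<\infty)$, the process $M'_t=M_{\tau+t}-M_\tau$ is a locally square integrable martingale for $(\mathcal F_{\tau+t})$. Its quantities $\gamma,\sigma,\Delta^*$ are at most those of $M$.

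On $\{M^*>5\lambda,\ Y\le\lambda\}$ we have $\|M_\tau\|\le2\lambda$, and hence $(M')^*>3\lambda$. Apply (a) to $M'$ with
$$a=\frac{\lambda}{3\beta},\qquad b=\frac{\lambda}{2\sqrt p},\qquad c=\frac\lambda p,\qquad x=2p .$$
The threshold in (a) is then $8\lambda/3$, so
$$\mathbb P(M^*>5\lambda,\ Y\le\lambda)\le e^{-2p}\,\mathbb P(M^*>\lambda).$$
Since $1/5-e^{-2}>1/16$, Lemma 4 with $s=1$ gives $\|M^*\|_p\le16\|Y\|_p$. ∎

## 4. Proof of Corollary B

(a) If $M$ is continuous, then $\langle\ell M\rangle=[\ell M]$ for every $\ell$. Hence $\sigma(M)\le\gamma(M)$. Also $\Delta^*(M)=0$. Apply Theorem A(b).

(b) We use the dilation constructed in the proofs of [VW, Theorems 1.1 and 4.2]. It provides a UMD space $E=\gamma(L^2(\mathbb R),X)$, an isomorphic embedding $J:X\to E$, a bounded projection $\Pi$ on $E$, and an isometric group $U$ on $E$ such that
$$Ju(t)=\Pi\,U(t)M_t,\qquad M_t=\int_0^tU(-s)J\Phi(s)\,dW(s).$$
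It is also shown there that $\gamma(M)\le C_1\|\Phi\|_\gamma$ almost surely. The identity gives $u^*\le C_2M^*$. Both constants depend only on $X$ and $\mathcal A$.

The moment bound now follows from (a), applied in $E$. Theorem A(a) gives
$$\mathbb P\big(u^*>C_3a(1+\sqrt x),\ \|\Phi\|_\gamma\le a\big)\le e^{-x}.$$
For $t\ge2C_3a$, take $\sqrt x=t/(2C_3a)$. For smaller $t$, the bound $3e^{-t^2/(2C_3a)^2}$ exceeds $1$. ∎

## 5. Proof of Theorem C

Assume $q<p$ and $D=D_q(X)<\infty$. Both $X$ and $L^p(\Omega;X)$ are $s$-normed.

The decoupled version of $(d_k\mathbf 1_{\{\|d_k\|\le m\}})$ is $(e_k\mathbf 1_{\{\|e_k\|\le m\}})$. By dominated convergence it therefore suffices to treat bounded sequences. Define
$$T_m=\Big(\int_{X^m}\|x_1+\dots+x_m\|^p\,d\mu_1\cdots d\mu_m\Big)^{1/p},\qquad T^*=\max_{m\le n}T_m .$$
Then $\|T^*\|_p\le\|g^*\|_p$.

The main step turns the inequality at exponent $q$ into a tail bound with exponent $p/2$.

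**Proposition 5.** *For every bounded adapted sequence and all $t,b>0$,*
$$\mathbb P(f^*>t,\ T^*\le b)\le\big(4^{1/q}Db/t\big)^{p/2}.$$

*Proof.* By inserting a zero first term, we may assume that $\mathcal F_0$ is trivial. Let $A$ be the event in question, and suppose that $\alpha=\mathbb P(A)>0$. Put $\theta=q/p$ and $w=2\alpha^{-\theta}$.

*Step 1: a probability measure carried by $A$.* Let $Z_k=\mathbb P(A\mid\mathcal F_k)/\alpha$. Put $\rho_k=Z_k/Z_{k-1}$ where $Z_{k-1}>0$, and $\rho_k=1$ elsewhere. Then
$$\mathbb E[\rho_k\mid\mathcal F_{k-1}]=1,\qquad\rho_1\cdots\rho_n=\mathbf 1_A/\alpha .$$
Define
$$c_k=\mathbb E[\rho_k^{1-\theta}\mid\mathcal F_{k-1}]\in(0,1],\qquad\eta_k=\frac{\rho_k^{1-\theta}}{c_k},\qquad\Lambda_m=\prod_{k\le m}c_k^{-1}.$$
The sequence $\Lambda$ is predictable, nondecreasing and at least $1$. Since $\mathbb E[\eta_k\mid\mathcal F_{k-1}]=1$, the formula
$$d\mathbb Q=\eta_1\cdots\eta_n\,d\mathbb P=\alpha^{\theta-1}\mathbf 1_A\Lambda_n\,d\mathbb P$$
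defines a probability measure with $\mathbb Q(A)=1$.

In particular $\mathbb E[\mathbf 1_A\Lambda_n]=\alpha^{1-\theta}$. By Markov's inequality, $\mathbb P(A\cap\{\Lambda_n>w\})\le\alpha/2$. Using $\Lambda_n\ge1$, we obtain
$$\mathbb Q(\Lambda_n\le w)\ge\alpha^{\theta-1}\cdot\frac\alpha2=\frac1w .\tag{5}$$

*Step 2: the new conditional laws.* Choose a nonnegative $\mathcal F_{k-1}\otimes\mathcal B(X)$-measurable function $\bar\eta_k$ such that
$$\bar\eta_k(\cdot,d_k)=\mathbb E[\eta_k\mid\mathcal F_{k-1}\vee\sigma(d_k)].$$
By Bayes' formula, the conditional law of $d_k$ given $\mathcal F_{k-1}$ under $\mathbb Q$ is $\nu_k=\bar\eta_k\mu_k$. Conditional Jensen gives
$$\int\bar\eta_k^{1/(1-\theta)}d\mu_k\le\mathbb E\big[\eta_k^{1/(1-\theta)}\mid\mathcal F_{k-1}\big]=c_k^{-1/(1-\theta)} .$$
Apply Hölder's inequality on $X^m$ with exponents $1/\theta$ and $1/(1-\theta)$. Almost surely, for every $m\le n$,
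$$\int_{X^m}\|x_1+\dots+x_m\|^q\,d\nu_1\cdots d\nu_m\le\Lambda_m\,T_m^q .\tag{6}$$

*Step 3: decoupling under $\mathbb Q$.* The events
$$G_k=\Big\{\Lambda_k\le w,\ \max_{j<k}\|f_j\|\le t\Big\}\in\mathcal F_{k-1}$$
decrease with $k$. Put $\tau=\sum_{k=1}^n\mathbf 1_{G_k}$. The adapted sequence $(\mathbf 1_{G_k}d_k)$ has sum $f_\tau$, where $f_0=0$. Under $\mathbb Q$, its conditional laws are $\nu_k$ for $k\le\tau$ and $\delta_0$ for $k>\tau$.

On $\{\tau\ge1\}$ we have $\Lambda_\tau\le w$. Moreover $T^*\le b$ holds $\mathbb Q$-almost surely. By (6), the decoupled sum of this sequence under $\mathbb Q$ has $q$-th moment at most $wb^q$. The definition of $D$ therefore gives
$$\mathbb E_{\mathbb Q}\|f_\tau\|^q\le D^qwb^q .$$

On $A\cap\{\Lambda_n\le w\}$, the index $\tau$ is the first $k$ with $\|f_k\|>t$. By (5), $\mathbb E_{\mathbb Q}\|f_\tau\|^q\ge t^q/w$. Hence
$$\Big(\frac t{Db}\Big)^q\le w^2=4\alpha^{-2q/p},$$
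which is the assertion. ∎

We need two standard facts, both stated for quasi-Banach spaces in [CV, §2].

* Tangent sequences satisfy $\mathbb P(d^*>t)\le2\,\mathbb P(e^*>t)$. Since $(e^*)^s\le2(g^*)^s$, it follows that
$$\|d^*\|_p^s\le4\|g^*\|_p^s .\tag{7}$$
* Partial sums $S_k$ of independent symmetric variables satisfy Lévy's inequality $\mathbb P(S^*>t)\le2\,\mathbb P(\|S_n\|>2^{1-1/s}t)$. Hence
$$\|S^*\|_p^s\le4\|S_n\|_p^s .\tag{8}$$

**The maximal inequality.** Put $Y=\max\{d^*,\ 288^{1/s}DT^*\}$ and fix $\lambda>0$. Let $H_j\in\mathcal F_j$ be the event that $j$ is the first index with $\|f_j\|>\lambda$.

On $H_j\cap\{f^*>3^{1/s}\lambda,\ Y\le\lambda\}$ we have $\|f_j\|^s\le2\lambda^s$. So on this event $\|f_m-f_j\|>\lambda$ for some $m>j$.

If $\mathbb P(H_j)>0$, then under $\mathbb P(\cdot\mid H_j)$ the sequence $(d_k)_{k>j}$ still has conditional laws $\mu_k$. By the $s$-triangle inequality, its analogue of $T^*$ is at most $2^{1/s}T^*$. Apply Proposition 5 to this sequence with $t=\lambda$ and $b=(2/288)^{1/s}\lambda/D$. Since $4^{1/q}\le4^{1/s}$, the resulting bound is at most
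$$(8/288)^{p/(2s)}=6^{-p/s}.$$
Multiplying by $\mathbb P(H_j)$ and summing over $j$, we get
$$\mathbb P(f^*>3^{1/s}\lambda,\ Y\le\lambda)\le6^{-p/s}\,\mathbb P(f^*>\lambda).$$
Lemma 4, (7) and $D\ge1$ now give
$$\|f^*\|_p^s\le6\big(\|d^*\|_p^s+288D^s\|T^*\|_p^s\big)\le1752\,D^s\|g^*\|_p^s .\tag{9}$$

**Symmetrisation.** On $\Omega\times X^n$, let $\mathcal G_k=\mathcal F_k\vee\sigma(e_1,\dots,e_k)$. The conditional law of $(d_k,e_k)$ given $\mathcal G_{k-1}$ is $\mu_k\otimes\mu_k$.

So the decoupled version of $(d_k-e_k)$ is distributed as $(e_k'-e_k'')$, where $e'$ and $e''$ are conditionally independent copies of $e$ given $\omega$. Given $\omega$, its terms are independent and symmetric. Apply (9) to $(d_k-e_k)$, and then apply (8) conditionally on $\omega$:
$$\|f_n-g_n\|_p^s\le1752\,D^s\cdot4\,\|g_n'-g_n''\|_p^s\le14016\,D^s\|g_n\|_p^s .$$
Therefore
$$\|f_n\|_p^s\le(1+14016\,D^s)\|g_n\|_p^s\le2^{14}D^s\|g_n\|_p^s .$$

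This proves the first assertion of Theorem C. If $D_q(X)$ is finite for some $q$, then $D_{p_0}(X)$ is finite by the extrapolation theorem of [CV]. The first assertion with $q=p_0$ then gives the second. ∎

## 6. Sharpness

**Theorem A and Corollary B.** Real Brownian motion on $[0,1]$ shows that neither the coefficient $\sqrt2$ in Theorem A(a) nor the order $\sqrt p$ in Corollary B(a) can be improved. For deterministic $\Phi$, the integral is Gaussian, and
$$\|M^*\|_p\ge c_0\big(\gamma(M)+\sqrt p\,\sigma(M)\big)$$
with an absolute constant $c_0>0$. In this case Theorem A(b) is two-sided, with constants independent of $p$.

**The restriction $p\ge p_0$.** Let $d_1$ be uniform on $\{0,1\}$ and let $d_2=1-d_1$. Then $f_2=1$, while $g_2$ takes the values $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. So for every $X$,
$$D_p(X)\ge\big(\tfrac12+\tfrac14\,2^p\big)^{-1/p}\to\infty\qquad(p\downarrow0).$$

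**The factor $D_q(X)$.** Let $E=\ell^q(X)$. Summing over coordinates gives $D_q(E)=D_q(X)$. Given a bounded adapted sequence in $X$, run $m$ independent copies of it one after another in $m$ different coordinates, and scale by $m^{-1/q}$. By the law of large numbers, the norms of the sum and of the decoupled sum converge in $L^p$ to $\|f_n\|_q$ and $\|g_n\|_q$. Hence $D_p(E)\ge D_q(E)$ for all $p\ge q$. For these spaces, Theorem C is sharp up to its numerical factor.
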